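\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,bbm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbbm{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\def\eps{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title[Transitions in a Model of Regulation]{Transitions, Fluctuations and Equilibrium of a Stochastic Model of Regulation of Transcription}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Markov model of sequestration of RNA polymerases by 6S~RNAs introduced by Fromion, Robert and Zaherddine, with the number $N$ of polymerases as a scaling parameter. We prove an averaging principle which holds for all reaction rates and does not require the system to start near a steady regime. It follows the cell from one growth phase to the other, across the singularity of the limiting equation. The error has the optimal order $1/\sqrt{N}$ and Gaussian tails, and it is uniform in time when no ribosomal gene is critically loaded. In this case we also obtain the phase diagram of the invariant distribution and a functional central limit theorem. In the sequestration phase, convergence to equilibrium is shown to have a cutoff at a time of order $N\ln N$, with an explicit profile.
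\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Transcription in a bacterium is carried out by a limited pool of RNA polymerases. During growth, a large part of this pool works on the few genes of ribosomal RNAs (rRNAs), and most of the rest on genes of messenger RNAs (mRNAs). When nutrients run out, the initiation of rRNAs drops and many polymerases are left without a task. A small RNA, the 6S~RNA, then pairs with them and holds them until growth resumes. See Wassarman~\cite{Was} and Nitzan et al.~\cite{Nit}.

Fromion, Robert and Zaherddine~\cite{FRZ} proposed a Markov model of this mechanism and analyzed its two steady regimes separately, the exponential phase and the stationary phase. We study the same model without fixing the regime in advance. We ask how the cell passes from one phase to the other, how accurate the deterministic description is, and how long it takes to reach equilibrium.

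\subsection{An Informal Description}
There are $N$ polymerases. The genes of mRNAs offer $c_mN$ places, which are filled quickly. Each of the $J$ genes of rRNAs is a queue with $c_jN$ places. On the timescale $t{\mapsto}Nt$, its scaled content $r_j(t)$ moves at speed $v_j$, the initiation rate minus the production rate, until the queue is empty or full. The fraction of polymerases which find no place is the \emph{surplus}
\[
b(t)=\big(1-c_m-r_1(t)-\cdots-r_J(t)\big)^+.
\]
The 6S~RNAs are created at a constant rate $\beta_6$ and can be degraded only when unpaired. They sequester a part $y(t)$ of the surplus, and the remaining part $f(t)=b(t){-}y(t)$ is free. The balance of pairing and splitting suggests the equation
\begin{equation}\label{ODE}
y'(t)=\beta_6-\kappa\,\frac{y(t)}{b(t)-y(t)},
\end{equation}
for some constant $\kappa$. A change of phase is an instant when the surplus appears or vanishes. The equation is singular at precisely these instants.

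\subsection{Mathematical Models}
The main theorem of~\cite{FRZ} is a law of large numbers for the model without rRNAs. It gives Equation~\eqref{ODE}, with $b$ constant, on bounded time intervals. It assumes that $0{<}f(0){<}1{-}c_m$ and that the initial numbers of unpaired 6S~RNAs and of empty mRNA places are bounded. It is then transferred to the full model when all $v_j$ are negative and the rRNA genes are initially almost empty. When all $v_j$ are positive, the same paper describes the system on the timescale $t{\mapsto}t$, starting from saturated rRNA genes. No rate of convergence is given.

The same authors extend the law of large numbers to several types of particles in~\cite{FRZ2}. They prove there a central limit theorem when the number of sequestering agents is fixed, but not when agents are created and degraded as they are here. In~\cite{FRZ3} they obtain first order limits for a model of regulation of translation. These works rely on occupation measures, following Kurtz~\cite{Kur}.

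General results for multiscale chains include the central limit theorems of Kang et al.~\cite{KKP}, the large deviation principle of Popovic~\cite{Pop}, and the error bounds of Luczak and Norris~\cite{LN}. See also Ganguly and KhudaBukhsh~\cite{GK} for enzyme kinetics. They use the ergodic properties of the fast variables when the slow ones are frozen. In our model these properties degenerate as $f$ goes to $0$. Away from this boundary, our central limit theorem has the form predicted by~\cite{KKP}. The derivation of cutoff from long-term concentration and a final coupling is developed by Barbour et al.~\cite{BBL}. The Gaussian shape of our profile is the one found for the hypercube by Diaconis et al.~\cite{DGM}.

\subsection{The Main Results}
Let $\ov X(t)$ be the state at time $Nt$ divided by $N$, and let $\Phi(t)$ be the path described above. Formal definitions are in Section~\ref{SecMod}.
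\begin{enumerate}
\item[1)] \emph{Averaging principle} (Theorem~\ref{ThAP}). For all rates and all initial states with $O(N)$ 6S~RNAs,
\[
\P\Big(\sup_{\eps\le t\le T}\|\ov X(t)-\Phi(t)\|\ge h\Big)\le Ke^{-Nh^2/K},\qquad 0<h\le1,
\]
where $K$ does not depend on $N$, on the capacities or on the initial state. The only other hypothesis is that $\sum_j r_j(t){\le}1$. It is clearly necessary, and it is automatic under the standing assumption $\sum_jc_j{<}1$ of~\cite{FRZ}.
\item[2)] \emph{Long time behavior} (Theorem~\ref{ThLT}). If no $v_j$ vanishes, the bound holds at each time $t{\ge}\eps$ with a constant independent of $t$. For arbitrary capacities, a positive fraction of polymerases is sequestered at equilibrium if and only if
\[
c_m+\sum_{j:v_j>0}c_j<1.
\]
We call this the \emph{sequestration phase}.
\item[3)] \emph{Fluctuations} (Theorem~\ref{ThCLT}). If no $v_j$ vanishes, $\sqrt N(\ov X{-}\Phi)$ has an explicit Gaussian limit as long as $f{>}0$. The order $1/\sqrt N$ in 1) is therefore optimal.
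\item[4)] \emph{Convergence to equilibrium} (Theorem~\ref{ThCut}). In the sequestration phase, the total variation distance to equilibrium falls from $1$ to $0$ in a window of order $N$ around the time $N\ln N/(2\omega)$. The constant $\omega$ and the profile are explicit.
\end{enumerate}

Some questions are left open. When $\sum_jc_j{>}1$, the rRNA genes may absorb all polymerases; we describe the equilibrium in this case, but not the trajectory. When some $v_j$ is zero, only 1) is obtained. The limit laws of~\cite{FRZ} for the variables of order~$1$ are a different kind of information, which our estimates do not replace.

\subsection*{Technical Challenges}
Near a change of phase there are few free polymerases, and no tractable equilibrium describes the fast variables. We do not try to identify their distribution. Equation~\eqref{ODE} is monotone, so one-sided bounds on the number of free polymerases are enough, and these follow from conservation of mass. They are combined with a weighted balance between pairings and splittings. The weight plays the role of the correctors of~\cite{Kur,LN}, but it is a deterministic function of time, taken from a barrier for the equation. The resulting errors remain of order $1/\sqrt N$ down to the singularity.

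\subsection{Outline of the Paper}
Section~\ref{SecMod} defines the model and Section~\ref{SecODE} studies the limiting equation. The four results are proved in Sections~\ref{SecAP} to~\ref{SecCut}. The appendix contains a deterministic estimate on the initial layer.

\section{Stochastic Model}\label{SecMod}
\subsection{The Markov Process and its $Q$-Matrix}
We fix $J{\ge}0$ and positive rates $\alpha_{r,j}$, $\beta_{r,j}$, $1{\le}j{\le}J$, $\alpha_m$, $\beta_m$, $\lambda$, $\eta$, $\beta_6$ and $\delta_6$. There are $N{>}J$ polymerases, and the capacities $C_m$ and $C_{r,j}$ are arbitrary non-negative integers. A state $X$ has the following non-negative integer coordinates:
\begin{itemize}
\item $F$ and $S$, the numbers of free and of sequestered polymerases;
\item $Z$, the number of unpaired 6S~RNAs;
\item $M{\le}C_m$, the number of polymerases transcribing an mRNA;
\item $U_j{\in}\{0,1\}$, the occupancy of the promoter of the $j$th rRNA, and $R_j{\le}C_{r,j}$, the number of polymerases in elongation on this gene.
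\end{itemize}
With $\|\cdot\|$ the $\ell^1$-norm, we require that $F{+}S{+}M{+}\|U\|{+}\|R\|{=}N$, and that all promoters are occupied when $F{>}0$. The transitions are listed below, with $G{=}C_m{-}M$.
\begin{center}
\begin{tabular}{lll}
Transition & Rate & Effect\\ \hline
initiation $j$ & $\alpha_{r,j}U_j\ind{R_j<C_{r,j}}$ & $R_j{+}1$; $F{-}1$ if $F{>}0$, else $U_j{=}0$\\
termination $j$ & $\beta_{r,j}\ind{R_j>0}$ & $R_j{-}1$, release\\
binding & $\alpha_mFG$ & $F{-}1$, $M{+}1$\\
unbinding & $\beta_mM$ & $M{-}1$, release\\
pairing & $\lambda FZ$ & $F{-}1$, $Z{-}1$, $S{+}1$\\
splitting & $\eta S$ & $S{-}1$, $Z{+}1$, release\\
creation & $\beta_6$ & $Z{+}1$\\
degradation & $\delta_6Z$ & $Z{-}1$
\end{tabular}
\end{center}
A released polymerase goes to an empty promoter, chosen at random, if there is one. Otherwise it becomes free. The $Q$-matrix displayed in~\cite{FRZ} spells out this rule for terminations only, but the state space and the modeling assumptions of that paper require it for every release. The case $J{=}0$ is its auxiliary model.

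We denote the generator by $\mathcal Q$. The state with $F{=}N{-}J$ and $Z{=}0$ can be reached from any state, and $\mathcal QZ\le\eta N{+}\beta_6{-}\delta_6Z$. By Foster's criterion there is a unique invariant distribution $\pi_N$, to which $X(t)$ converges from any initial state.

Define
\[
Y=S{+}Z,\qquad D=G{+}Z,\qquad A=N{-}C_m{-}\|U\|{-}\|R\|,\qquad H=\min(F,D).
\]
The total number $Y$ of 6S~RNAs is the slow variable used in~\cite{FRZ}. Conservation of mass reads $F{-}D=A{-}Y$, so that
\begin{equation}\label{Cons}
F=(A-Y)^++H,\qquad D=(Y-A)^++H.
\end{equation}

\subsection{Scaling}
Put $c_m{=}C_m/N$, $c_j{=}C_{r,j}/N$, and
\[
v_j=\alpha_{r,j}{-}\beta_{r,j},\quad \rho_1=\frac{\eta}{\lambda},\quad\rho_6=\frac{\beta_6}{\delta_6},\quad\kappa=\delta_6\rho_1,\quad L=1{+}\sum_{j=1}^J|v_j|.
\]
For any of the variables $V$ above we write $\ov V(t){=}V(Nt)/N$. We also set $\zeta(t){=}Z(Nt)$ and $\ov X=(\ov F,\ov S,\ov Z,\ov M,\ov R)$.

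\begin{definition}
Let $b{:}\R_+{\to}\R_+$ be $L$-Lipschitz. A \emph{solution for $b$} is a continuous function $y$ with $0{\le}y{\le}b$ such that, at every $t{>}0$ where $b(t){>}0$, one has $y(t){<}b(t)$ and Relation~\eqref{ODE} holds.
\end{definition}
Proposition~\ref{PropEx} shows that there is exactly one solution for each initial value in $[0,b(0)]$.

\begin{definition}\label{DefPath}
Let $\Gamma_j(u,t)=\min(c_j,(u{+}v_jt)^+)$. For a given initial state, set
\[
r_j(t)=\Gamma_j(\ov R_j(0),t),\qquad a=1{-}c_m{-}\|r\|,\qquad b=a^+.
\]
Let $y$ be the solution for $b$ with $y(0){=}\min(\ov Y(0),b(0))$. The \emph{limiting path} is
\[
\Phi=(f,y,0,m,r),\qquad\text{with } f=b{-}y\text{ and }m=\min(c_m,1{-}\|r\|).
\]
\end{definition}

\subsection*{Notations}
We fix $z_*{>}0$ and $0{<}\eps{\le}T$, and assume throughout that the initial state is deterministic with $Z(0){\le}z_*N$. The letter $K$ denotes constants which may change from line to line. They depend only on $J$, the rates, $z_*$, $\eps$ and $T$, and so do the constants in $O(\cdot)$.

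The parameter $h$ ranges over $[N^{-1/2},h_0]$, where $h_0$ is a small constant of the same kind. We will often use that $1/(Nh){\le}h$. An event depending on $h$ is \emph{typical} if its complement has probability at most $K\exp(-Nh^2/K)$. If a random variable $\xi$ is at most $Kh$ on a typical event then, with a larger $K$,
\begin{equation}\label{Tail}
\P(\xi\ge h)\le Ke^{-Nh^2/K}\qquad\text{for all }0<h\le1.
\end{equation}
Indeed, one rescales $h$, and the bound is trivial when $Nh^2$ is bounded.

\section{The Limiting Equation}\label{SecODE}
In this section all the functions $b$ are non-negative and $L$-Lipschitz. We set $q_*=2(\beta_6{+}L)/\kappa$.

\begin{lemma}[Comparison]\label{LemComp}
Let $y_1$, $y_2$ be solutions for $b_1$, $b_2$. If $d{\ge}0$ and $b_1{\le}b_2{+}d$ on $[s,t]$, then
\[
(y_1(t){-}y_2(t){-}d)^+\le(y_1(s){-}y_2(s){-}d)^+\exp\Big({-}\kappa\int_s^t\frac{\diff u}{b_1(u)}\Big).
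\]
\end{lemma}
\begin{proof}
Put $e{=}y_1{-}y_2{-}d$ and $f_i{=}b_i{-}y_i$. At a positive time where $e{>}0$ we have $b_1{\ge}y_1{>}0$, hence $f_1{>}0$ and $f_2{\ge}f_1{+}e{>}f_1$. Both equations hold there, and
\[
e'=-\kappa\Big(\frac{y_1}{f_1}-\frac{y_2}{f_2}\Big)\le-\kappa\frac{y_1-y_2}{f_1}\le-\kappa\frac{e}{b_1}.
\]
Thus $e(t){>}0$ forces $e{>}0$ on $[s,t]$, and we integrate.
\end{proof}

\begin{lemma}\label{LemRatio}
If $y$ is a solution for $b$, then $q{=}y/(b{-}y)$ satisfies
\[
q(t)\le\max\Big(q_*,\sqrt{(b(0){+}Lt)/(\kappa t)}\Big)
\]
at every $t{>}0$ such that $b(t){>}0$.
\end{lemma}
\begin{proof}
Almost everywhere on the set where $b{>}0$ and $q{\ge}q_*$,
\[
q'=\frac{1{+}q}{b}\big((1{+}q)(\beta_6{-}\kappa q)-qb'\big)\le-\frac{\kappa q^3}{2b},\qquad\text{that is,}\quad (q^{-2})'\ge\frac{\kappa}{b}.
\]
Suppose $q(t){>}q_*$, and let $(s,t]$ be the largest subinterval of $(0,t]$ on which $b{>}0$ and $q{>}q_*$. Then $q(t)^{-2}\ge\kappa\int_s^t\diff u/b(u)$. This excludes $b(s){=}0$, since the integral would be infinite. As $q$ decreases on $(s,t]$, the case $q(s){=}q_*$ is excluded too. Hence $s{=}0$, and we use $b(u){\le}b(0){+}Lt$.
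\end{proof}

\subsection*{Barriers}
For $\ell{>}0$, put $B=b{+}(2{+}q_*)\ell$ and consider the regular equation
\begin{equation}\label{Reg}
w'=\beta_6-\kappa\frac{w}{\phi},\qquad\phi=\max(B{-}w,\ell),\qquad w(0)\ge0.
\end{equation}
Its solution satisfies $0{\le}w(t){\le}w(0){+}\beta_6t$. When $B{-}w{\le}\ell$ we have $w{\ge}(1{+}q_*)\ell$, and therefore
\begin{equation}\label{Layer}
w'<-L-\frac{\kappa w}{2\ell}.
\end{equation}
Consequently $\sigma=\inf\{t{\ge}0:B(t){-}w(t){\ge}\ell\}$ is finite, $B{-}w{\ge}\ell$ after time $\sigma$, and $w(\sigma{+}\cdot)$ is a solution for $B(\sigma{+}\cdot)$.

Given $w_0{\ge}0$, let $w_+$ and $w_-$ be the solutions of~\eqref{Reg} starting from $w_0$ and from $\min(w_0,b(0))$ respectively. Note that $\sigma{=}0$ for $w_-$, so $w_-$ is a solution for $B$.

\begin{proposition}\label{PropEx}
There is a unique solution $y$ for $b$ with $y(0){=}\min(w_0,b(0))$. It satisfies $y\le w_-\le y{+}(2{+}q_*)\ell$.
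\end{proposition}
\begin{proof}
Uniqueness and the inequalities follow from Lemma~\ref{LemComp}. By the same lemma, $w_-$ converges uniformly as $\ell{\downarrow}0$. By Lemma~\ref{LemRatio}, $B{-}w_-$ is bounded away from $0$, uniformly in $\ell{\le}1$, on compact subsets of $\{t{>}0:b(t){>}0\}$. We can therefore pass to the limit in the equation.
\end{proof}

The next lemma says that an initial excess of 6S~RNAs is forgotten. It is proved in the appendix.
\begin{lemma}\label{LemLayer}
Suppose that $b{\le}1$ and $w_0{\le}1{+}z_*$. If $\ell$ is less than a small constant, then $w_+\le y{+}K\ell$ on $[\eps,+\infty)$. If $w_0{\le}b(0){+}\ell$, this holds on $\R_+$.
\end{lemma}

\section{Averaging Principle}\label{SecAP}
\subsection{Technical Lemmas}
We start with a standard exponential martingale bound, see Darling and Norris~\cite{DN}.
\begin{lemma}\label{LemCount}
Let $\mathcal N$ be a counting process with intensity $\nu$, and let $g$ be predictable with $|g|{\le}1$. For $t{>}0$ and $0{<}x{\le}n$,
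\begin{align*}
&\P\Big(\mathcal N(t)\le n,\ \int_0^t\nu\diff u>4n\Big)\le e^{-n},\\
&\P\Big(\mathcal N(t)\le n,\ \sup_{s\le t}\Big|\int_0^sg\,(\diff\mathcal N-\nu\diff u)\Big|\ge x\Big)\le3e^{-x^2/(16n)}.
\end{align*}
\end{lemma}
\begin{proof}
For $\gamma$ bounded and predictable, $\exp(\int\gamma\diff\mathcal N-\int(e^\gamma{-}1)\nu\diff u)$ is a positive supermartingale. The choice $\gamma{=}{-}1$ gives the first bound. For the second, take $\gamma={\pm}gx/(8n)$, note that $e^\gamma{-}1{-}\gamma{\le}\gamma^2$, and apply the maximal inequality on the event $\{\int_0^t\nu\diff u{\le}4n\}$.
\end{proof}

Creations, initiations and terminations have bounded intensities, and splittings have intensity at most $\eta N$. Degradations are at most $Y(0)$ plus the creations, and pairings are at most $N$ plus the splittings. Hence, outside an event of probability $Ke^{-N}$, the interval $[0,NT]$ contains
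\begin{equation}\label{Jumps}
\begin{cases}
\text{at most $KN$ creations, degradations, initiations and terminations,}\\
\text{at most $KN^2$ pairings and splittings.}
\end{cases}
\end{equation}
Apply Lemma~\ref{LemCount} with $n{=}KN$ and $x{=}Nh$. On a typical event,
\begin{equation}\label{Apriori}
\sup_{[0,T]}\ov Y+\int_0^T|\diff\ov Y|+\int_0^T\zeta\diff u\le K,
\end{equation}
and, for all $0{\le}s{\le}t{\le}T$,
\begin{align}
\ov Y(t){-}\ov Y(s)&=\int_s^t(\beta_6-\delta_6\zeta)\diff u+O(h),\label{EqY}\\
\ov R_j(t){-}\ov R_j(s)&=\int_s^t\Big(\alpha_{r,j}U_j(Nu)\ind{\ov R_j<c_j}-\beta_{r,j}\ind{\ov R_j>0}\Big)\diff u+O(h).\label{EqR}
\end{align}

Next we bound the error term of Relation~\eqref{Cons}. A related estimate is used for the critical case of~\cite{FRZ2}. Put $\mu{=}\min(\alpha_m,\lambda)$ and $\Lambda=\beta_m{+}\eta{+}\beta_6{+}\sum_j\beta_{r,j}$.
\begin{lemma}\label{LemH}
On a typical event, $\ov H{\le}Kh$ on $[1/N,T]$. If $H(0){\le}\sqrt N$, this holds on $[0,T]$.
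\end{lemma}
\begin{proof}
Only releases and creations can increase $H$. They do so by at most $1$, at a total rate at most $\Lambda N$. Bindings and pairings decrease $H$ by $1$, at a total rate at least $\mu FD{\ge}\mu H^2$. Therefore
\begin{equation}\label{LyapH}
\mathcal Qe^H\le e^H\big(2\Lambda N-\mu FD/2\big)\le-2Ne^H+2(\Lambda{+}1)Ne^{n_0},
\end{equation}
with $n_0{=}2\sqrt{(\Lambda{+}1)N/\mu}$. Since $H(0){\le}N$, this gives $\E(e^{H(1)}){\le}(\Lambda{+}2)e^{n_0}$. The process $e^{H(t)}{+}2(\Lambda{+}1)Ne^{n_0}(NT{-}t)$ is a positive supermartingale on $[0,NT]$, so
\[
\P\Big(\sup_{1\le t\le NT}H(t)\ge n_0+x\Big)\le KN^2e^{-x}.
\]
Take $x{=}Nh{\ge}\sqrt N$. If $H(0){\le}\sqrt N$, start from time $0$ and take $x{=}2Nh$.
\end{proof}

The following weighted balance replaces the ergodic theorem for the fast variables.
\begin{lemma}\label{LemAv}
Let $\phi$ be a deterministic Lipschitz function with $\phi{\ge}h$ and $|\phi'|{\le}K/h$ on $[0,T]$. On a typical event, for all $0{\le}s{\le}t{\le}T$,
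\[
\int_s^t\frac{\delta_6\ov F\zeta}{\phi}\diff u=\int_s^t\frac{\kappa\ov Y}{\phi}\diff u+O(h).
\]
\end{lemma}
\begin{proof}
Let $\mathcal M(u)$ be the martingale part of $S(Nu)$. Then
\begin{equation}\label{Bal}
\int_s^t\frac{\lambda\ov F\zeta-\eta\ov S}{\phi}\diff u=\frac1N\int_{(s,t]}\frac{\diff\ov S}{\phi}-\frac1{N^2}\int_{(s,t]}\frac{\diff\mathcal M}{\phi}.
\end{equation}
Apply Lemma~\ref{LemCount} to pairings and to splittings, with $g{=}h/\phi$, $n{=}KN^2$ and $x{=}N^2h^2$. Since $N^2h^4{\ge}Nh^2$, the last term is $O(h)$ on a typical event.

In the first term on the right, write $\ov S=\ov Y{-}\zeta/N$. By~\eqref{Apriori}, the contribution of $\ov Y$ is at most $K/(Nh)$. After an integration by parts, that of $\zeta$ is at most
\[
\frac{2\sup\zeta}{N^2h}+\frac{K}{N^2h^3}\int_0^T\zeta\diff u\le\frac{K}{Nh}+\frac{K}{N^2h^3}\le Kh.
\]
Replacing $\ov S$ by $\ov Y$ on the left costs $\eta\int\zeta/(N\phi)\diff u\le K/(Nh)$. We conclude by multiplying by $\delta_6/\lambda$.
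\end{proof}

Finally, we will use an elementary observation several times.
\begin{lemma}\label{LemExit}
Let $\psi$ be c\`adl\`ag on $[s_0,t_0]$, with jumps of size at most $1/N$ and $\psi(s_0){\le}x$. If $d{\ge}0$ and $\psi(t){-}\psi(s){\le}d$ whenever $\psi{>}x$ on $(s,t]$, then $\psi\le x{+}d{+}1/N$.
\end{lemma}
\begin{proof}
Given $t$, take $s=\sup\{u{\le}t:\psi(u){\le}x\}$ and note that $\psi(s){\le}x{+}1/N$.
\end{proof}

\subsection{Transcription of rRNAs}
\begin{lemma}\label{LemR}
On a typical event, for all $j$ and all $0{\le}s{\le}t{\le}T$,
\begin{enumerate}
\item[(i)] $\ov R_j(t)\le\Gamma_j(\ov R_j(s),t{-}s)+Kh$;
\item[(ii)] $\ov R_j(t)\ge\Gamma_j(\ov R_j(s),t{-}s)-Kh$, provided that $\|\ov R\|{\le}1{-}h$ on $(s,t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\gamma(u){=}\Gamma_j(\ov R_j(s),u{-}s)$. Where $\ov R_j{>}\gamma$, we have $\ov R_j{>}0$ and $\gamma{<}c_j$. The integrand of~\eqref{EqR} is then at most $v_j$, and $\gamma'{\ge}v_j$ almost everywhere. Lemma~\ref{LemExit} gives (i).

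Where $\ov R_j{<}\gamma$, we have in the same way $\gamma'{\le}v_j$, and the integrand is at least $v_j{-}\alpha_{r,j}\ind{U_j=0}$. For (ii) it is thus enough to prove that
\[
I=\int_0^T\ind{\|U(Nu)\|<J,\ \|\ov R(u)\|\le1-h}\diff u\le Kh.
\]
Let $\mathcal N$ count the releases which fill a promoter. Only initiations can empty a promoter, so $\mathcal N(NT){\le}KN$ by~\eqref{Jumps}. On the set defining $I$ we have $F{=}0$ and $M{+}S\ge Nh{-}J\ge Nh/2$, if $h_0$ is small. There the intensity of $\mathcal N$ is at least $\min(\beta_m,\eta)Nh/2$. The first bound of Lemma~\ref{LemCount} gives $N^2hI{\le}KN$ on a typical event.
\end{proof}

\begin{corollary}\label{CorR}
If $\|r\|{\le}1$ on $[0,T]$, then $\sup_{[0,T]}\|\ov R{-}r\|\le Kh$ on a typical event.
\end{corollary}
\begin{proof}
The upper bounds $\ov R_j{\le}r_j{+}Kh$ are given by (i). Fix $t$ and let $s$ be the supremum of the times $u{\le}t$ such that $\|\ov R(u)\|{>}1{-}h$, with $s{=}0$ if there is none. In both cases $\|\ov R(s)\|\ge\|r(s)\|{-}2h$. With the upper bounds, this yields $\ov R_j(s)\ge r_j(s){-}Kh$ for all $j$. Now use (ii), the identity $r_j(t){=}\Gamma_j(r_j(s),t{-}s)$, and the fact that $\Gamma_j(\cdot,t{-}s)$ is non-decreasing and $1$-Lipschitz.
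\end{proof}

\subsection{Sequestration}
The next result makes no assumption on the rRNA genes.
\begin{proposition}\label{PropSeq}
Let $a{\le}1$ be any deterministic $L$-Lipschitz function and let $b{=}a^+$. Let $y$ be the solution for $b$ starting from $\min(\ov Y(0),b(0))$, and $f{=}b{-}y$. For every constant $K_1$, there are a constant $K$ and a typical event on which
\[
\sup_{[0,T]}|\ov A-a|\le K_1h\quad\text{implies}\quad\sup_{[\eps,T]}\big(|\ov Y-y|+|\ov F-f|+\ov Z\big)\le Kh.
\]
If $\ov Y(0){\le}b(0){+}h$, the bound on $|\ov Y{-}y|$ holds on $[0,T]$. If in addition $H(0){\le}\sqrt N$, so do the other two.
\end{proposition}
\begin{proof}
Take $\ell{=}K_2h$, with $K_2{\ge}\max(1,K_1)$ so large that Lemma~\ref{LemH} gives $\ov H{\le}\ell$. Let $w_\pm$ be the barriers associated with $w_0{=}\ov Y(0)$, and let $\phi_\pm$ be the corresponding functions in~\eqref{Reg}. We have $\phi_\pm{\ge}h$ and $|\phi_\pm'|\le L{+}|w_\pm'|\le K/h$, so Lemma~\ref{LemAv} applies to both. We work on the intersection of the typical events obtained so far, and assume that $|\ov A{-}a|{\le}\ell$.

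\emph{Lower bound.} Suppose that $w_-{-}\ov Y>(3{+}q_*)\ell$ on $(s,t]$. Since $w_-{\le}B{-}\ell$, we have $b{>}0$ on this interval, so $a{=}b$. By~\eqref{Cons},
\[
\ov F\ge\ov A-\ov Y\ge b-\ell-w_-+(3{+}q_*)\ell=\phi_-.
\]
Lemma~\ref{LemAv} now gives
\[
\int_s^t\delta_6\zeta\diff u\le\int_s^t\frac{\delta_6\ov F\zeta}{\phi_-}\diff u\le\int_s^t\frac{\kappa w_-}{\phi_-}\diff u+Kh.
\]
By~\eqref{Reg} and~\eqref{EqY}, the increment of $w_-{-}\ov Y$ over $(s,t]$ is at most $Kh$. As $w_-(0){\le}\ov Y(0)$, Lemma~\ref{LemExit} shows that $\ov Y\ge w_-{-}Kh\ge y{-}Kh$ on $[0,T]$.

\emph{Upper bound.} On $[0,1/N]$, Relation~\eqref{EqY} and the bound $|w_+'|{\le}K/h$ give $\ov Y{-}w_+\le K_3h$ for some constant $K_3$. Suppose that $s{\ge}1/N$ and $\ov Y{-}w_+>K_3h$ on $(s,t]$. On this interval, by~\eqref{Cons},
\[
\ov F\le(b+\ell-w_+)^++\ell\le\phi_+,
\]
and hence
\[
\int_s^t\delta_6\zeta\diff u\ge\int_s^t\frac{\delta_6\ov F\zeta}{\phi_+}\diff u\ge\int_s^t\frac{\kappa w_+}{\phi_+}\diff u-Kh.
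\]
As before, $\ov Y\le w_+{+}Kh$ on $[0,T]$. Lemma~\ref{LemLayer} completes the estimate of $\ov Y{-}y$.

\emph{Other coordinates.} We have $f{=}(a{-}y)^+$, and $\min(y,(y{-}a)^+){=}0$. The bounds on $\ov F$ and on $\ov Z\le\min(\ov Y,\ov D)$ then follow from~\eqref{Cons} and Lemma~\ref{LemH}.
\end{proof}

\begin{theorem}[Averaging Principle]\label{ThAP}
Let $0{<}\eps{\le}T$ and $z_*{>}0$. There is a constant $K$, depending only on these numbers, on $J$ and on the rates, with the following property. For every $N$, all capacities and every initial state such that $Z(0){\le}z_*N$ and $\|r\|{\le}1$ on $[0,T]$,
\[
\P\Big(\sup_{\eps\le t\le T}\|\ov X(t)-\Phi(t)\|\ge h\Big)\le Ke^{-Nh^2/K},\qquad0<h\le1.
\]
If $G(0){+}Z(0){\le}\sqrt N$, the supremum can be taken over $[0,T]$.
\end{theorem}
\begin{proof}
By Corollary~\ref{CorR}, on a typical event, $|\ov A{-}a|\le\|\ov R{-}r\|{+}J/N\le Kh$. Proposition~\ref{PropSeq} controls $\ov F$, $\ov Z$ and $\ov S{=}\ov Y{-}\ov Z$. Conservation of mass controls $\ov M$, because $m=1{-}f{-}y{-}\|r\|$. We conclude with~\eqref{Tail}. If $D(0){\le}\sqrt N$, then $H(0){\le}\sqrt N$ and $\ov Y(0)\le\ov A(0){+}\ov D(0)\le b(0){+}h$, which gives the last assertion.
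\end{proof}

When the scaled capacities and $(\ov R(0),\ov Y(0))$ converge, $\Phi$ converges locally uniformly by Lemma~\ref{LemComp}. For $J{=}0$, Equation~\eqref{ODE} reads
\[
f'=-\delta_6(\rho_6{+}\rho_1)+\delta_6\rho_1\frac{1{-}c_m}{f},
\]
and we recover the law of large numbers of~\cite{FRZ}.

\subsection{Transitions Between Phases}
Assume, as in~\cite{FRZ}, that
\[
\max\Big(c_m,\sum_jc_j\Big)<1<c_m+\sum_jc_j.
\]
Theorem~\ref{ThAP} then describes the two changes of phase.
\begin{enumerate}
\item \emph{Entry into the stationary phase.} All $v_j$ are negative and $r(0){=}(c_j)$. Then $f{=}y{=}0$ until $a$ crosses $0$. Afterwards, as long as $a$ keeps a constant slope $v$, both $f$ and $y$ grow linearly. Their ratio $q{=}y/f$ is the positive root of $(\beta_6{-}\kappa q)(1{+}q)=vq$, as one checks by substitution in~\eqref{ODE}. It is smaller than the equilibrium ratio $\rho_6/\rho_1$.
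\item \emph{Return to growth.} All $v_j$ are positive and $r(0){=}0$. Both $f$ and $y$ vanish when $a$ reaches $0$, at a finite time which does not depend on $\lambda$, $\eta$, $\beta_6$ or $\delta_6$. At first order, sequestration does not delay the return to growth.
\end{enumerate}

\section{Long Time Behavior}\label{SecLT}
From now on we assume that $v_j{\ne}0$ for all $j$. Define $T_0=\max(1,\max_j1/|v_j|)$ and
\[
r_j^\infty=c_j\ind{v_j>0},\qquad c_+=\|r^\infty\|,\qquad b_\infty=(1{-}c_m{-}c_+)^+,
\]
\[
f_\infty=\frac{\rho_1}{\rho_1{+}\rho_6}b_\infty,\qquad y_\infty=\frac{\rho_6}{\rho_1{+}\rho_6}b_\infty.
\]

\begin{lemma}\label{LemLate}
For arbitrary capacities, on a typical event and for all $t{\in}[2T_0,T]$,
\[
\big|\,\|\ov R(t)\|-\min(c_+,1)\big|\le Kh.
\]
If $c_+{\le}1$, then also $\|\ov R(t){-}r^\infty\|\le Kh$.
\end{lemma}
\begin{proof}
By Lemma~\ref{LemR}(i), $\ov R_j\le r_j^\infty{+}Kh$ after time $T_0$. Both assertions therefore follow from a lower bound on $\|\ov R(t)\|$.

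If $\|\ov R\|{\le}1{-}h$ on $(t{-}T_0,t]$, then (ii) gives $\ov R_j(t)\ge\min(c_j,1){-}Kh$ whenever $v_j{>}0$, and we sum over these $j$. Otherwise, let $s{\ge}T_0$ be the supremum of the times $u{\le}t$ with $\|\ov R(u)\|{>}1{-}h$. Then $\|\ov R(s)\|{\ge}1{-}2h$, and the queues with $v_j{<}0$ contribute at most $Kh$ to this sum. By (ii), the other queues lose at most $Kh$ on $(s,t]$. Hence $\|\ov R(t)\|{\ge}1{-}Kh$.
\end{proof}

\begin{theorem}[Uniform Estimate and Phase Diagram]\label{ThLT}
Assume that no $v_j$ is zero.
\begin{enumerate}
\item[(a)] If $Z(0){\le}z_*N$ and $\|r(t)\|{\le}1$ for all $t{\ge}0$, then
\[
\sup_{t\ge\eps}\P\big(\|\ov X(t)-\Phi(t)\|\ge h\big)\le Ke^{-Nh^2/K},\qquad0<h\le1.
\]
\item[(b)] For arbitrary capacities, under $\pi_N$, the distance between $(F,S,Z,M,\|R\|)/N$ and the vector
\[
\begin{cases}
(f_\infty,y_\infty,0,c_m,c_+)&\text{if }c_+<1{-}c_m,\\
(0,0,0,1{-}c_+,c_+)&\text{if }1{-}c_m\le c_+\le1,\\
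(0,0,0,0,1)&\text{if }c_+>1,
\end{cases}
\]
satisfies the bound~\eqref{Tail}. If $c_+{\le}1$, so does $\|R/N{-}r^\infty\|$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a random variable $\xi$ with values in $[0,1]$, put
\[
\|\xi\|_*=\sup_{p\ge1}p^{-1/2}\,\E(\xi^p)^{1/p}.
\]
Up to a change of $K$, the bound~\eqref{Tail} is equivalent to $\|\xi\|_*{\le}K/\sqrt N$. See~\cite[Proposition~2.5.2]{Ver}.

The process $Z$ is dominated by an $M/M/\infty$ queue with input rate $\eta N{+}\beta_6$ and service rate $\delta_6$. At any time, $Z(t)$ is thus stochastically smaller than $Z(0)$ plus a Poisson variable of mean $(\eta N{+}\beta_6)/\delta_6$. Hence $\P(Z(t){>}KN){\le}e^{-N}$ for all $t$, and the previous results can be applied from any deterministic time on.

Let $t{\ge}2T_0$. Lemma~\ref{LemLate}, applied from time $t{-}2T_0$, gives the required estimates of $\ov R(t)$. It also shows that, on a typical event, $\ov A$ is within $Kh$ of the constant $1{-}c_m{-}\min(c_+,1)$ on $[t,t{+}1]$. The positive part of this constant is $b_\infty$.

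Let $\Theta(u)$ be the value at time $1$ of the solution for $b_\infty$ starting from $\min(u,b_\infty)$. Proposition~\ref{PropSeq}, applied from time $t$, shows that
\[
|\ov Y(t{+}1)-\Theta(\ov Y(t))|+|\ov F(t{+}1)-b_\infty+\Theta(\ov Y(t))|+\ov Z(t{+}1)
\]
satisfies~\eqref{Tail}. As $b_\infty{\le}1$, Lemma~\ref{LemComp} gives $|\Theta(u){-}\Theta(u')|\le e^{-\kappa}\min(1,|u{-}u'|)$. For a solution $\widetilde y$ for $b_\infty$ on $[2T_0,+\infty)$, define
\[
\Delta(t)=\Big\|1\wedge\max\Big(|\ov Y(t){-}\widetilde y(t)|,\,|\ov F(t){-}b_\infty{+}\widetilde y(t)|,\,\ov Z(t)\Big)\Big\|_*.
\]
The triangle inequality yields
\[
\Delta(t{+}1)\le e^{-\kappa}\Delta(t)+K/\sqrt N,\qquad t\ge2T_0.
\]

In case (a) we have $c_+{\le}1$ and $r(t){=}r^\infty$ for $t{\ge}T_0$. We take $\widetilde y{=}y$, use Theorem~\ref{ThAP} on $[\eps,2T_0{+}1]$, and iterate. In case (b) we take $\widetilde y{\equiv}y_\infty$ and let $t$ go to infinity. In both cases $\ov M$ is given by conservation of mass.
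\end{proof}

The assumption on the $v_j$ cannot be dropped in (a). If $v_j{=}0$, the path $\Phi$ remembers $r_j(0)$ forever, whereas the process forgets its initial state.

\section{Fluctuations}\label{SecCLT}
In the last two sections the capacities and the initial state depend on $N$, and we assume that
\begin{equation}\label{Conv}
\big(c_m,(c_j),\ov R(0),\ov Y(0)\big)\text{ has a finite limit as }N\to+\infty.
\end{equation}
The deterministic quantities associated with the $N$th system now carry a superscript $N$. The same letters without superscript refer to the limit. Constants may depend on this limit. We write $O_P$ and $o_P$ for orders of magnitude in probability, uniform on the time interval considered.

Suppose that $f{>}0$ on $[0,T]$, and put $f_*=\frac12\min_{[0,T]}f$. For large $N$ we have $\ov Y(0){=}y^N(0)$ and $\|r^N\|{<}1$ on $[0,T]$. By Corollary~\ref{CorR} and Proposition~\ref{PropSeq},
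\[
\wh Y=\sqrt N(\ov Y-y^N)\qquad\text{and}\qquad\wh R_j=\sqrt N(\ov R_j-r_j^N)
\]
are $O_P(1)$ on $[0,T]$. In particular, the probability of the event
\[
\mathcal E=\{\ov A-\ov Y\ge f_*\text{ on }[0,T]\}
\]
tends to $1$. On $\mathcal E$ we have $F{\ge}f_*N$, all promoters are occupied, and $D{=}H{\le}N$.

\begin{lemma}\label{LemFine}
With probability tending to $1$, $D{\le}3\ln N$ on $[1,NT]$. Moreover, on $[0,T]$,
\[
\int_0^t\delta_6\zeta\diff u=\int_0^t\frac{\kappa\ov Y}{\ov A-\ov Y}\diff u+O_P(1/N).
\]
\end{lemma}
\begin{proof}
Until $A{-}Y$ falls below $f_*N$, the variable $D{=}H$ increases at rate at most $\Lambda N$ and decreases at rate at least $\mu f_*ND$. Thus~\eqref{LyapH} holds up to that time with a constant $n_0$. The proof of Lemma~\ref{LemH}, with $x=3\ln N{-}n_0$, gives the first assertion. Up to the same time,
\[
\mathcal QD^2\le\Lambda N(2D{+}1)-\mu f_*ND^2\le KN-\mu f_*ND^2/2.
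\]
Since $D(0){\le}N$, we get $\E(\mathbbm 1_{\mathcal E}\int_0^{NT}D^2\diff u)\le KN$. Therefore $\int_0^T\zeta\ov D\diff u=O_P(1/N)$.

We now use~\eqref{Bal} with the predictable weight $\phi(u)=\max((\ov A{-}\ov Y)(u{-}),f_*)$. The martingale term is $O_P(1/N)$ by Lemma~\ref{LemCount} and~\eqref{Jumps}. On $\mathcal E$ the total variation of $1/\phi$ is $O_P(1)$, again by~\eqref{Jumps}. An integration by parts shows that the other term on the right is $O_P(1/N)$. It remains to note that, on $\mathcal E$, $\ov F/\phi=1{+}\ov D/\phi$ almost everywhere, and that $\ov S=\ov Y{-}\zeta/N$.
\end{proof}

Let $t_j$ be the first time when $r_j$ reaches $r_j^\infty$. Let $W_0,\ldots,W_J$ be independent standard Brownian motions. Define
\[
\wh r_j(t)=\sqrt{\alpha_{r,j}{+}\beta_{r,j}}\;W_j(t)\ind{t<t_j},
\]
and let $\wh y$ be the solution of
\begin{equation}\label{SDE}
\diff\wh y=-\frac{\kappa}{f^2}\Big(a\,\wh y+y\sum_{j=1}^J\wh r_j\Big)\diff t+\sqrt{\beta_6+\kappa\frac yf}\,\diff W_0,\qquad\wh y(0)=0.
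\end{equation}

\begin{theorem}[Central Limit Theorem]\label{ThCLT}
Assume that~\eqref{Conv} holds, that no $v_j$ is zero and that $f{>}0$ on $[0,T]$. Then $\wh Y$ converges in distribution to $\wh y$, for the uniform norm on $[0,T]$. Jointly, for the uniform norm on any compact subset of $(0,T]{\setminus}\{t_1,\ldots,t_J\}$,
\[
\lim_{N\to+\infty}\sqrt N\big(\ov X-\Phi^N\big)=\Big({-}\wh y-\sum_{j=1}^J\wh r_j,\ \wh y,\ 0,\ 0,\ \wh r\Big).
\]
\end{theorem}
\begin{proof}
We realize the initiations and terminations of type $j$ at the points of two Poisson processes with rates $\alpha_{r,j}$ and $\beta_{r,j}$, whenever they are allowed. Let $\xi_j$ be the difference of these processes, and $\wh\xi_j(t)=(\xi_j(Nt){-}v_jNt)/\sqrt N$. On $\mathcal E$, $R_j$ follows the steps of $\xi_j$, except those which would leave $[0,C_{r,j}]$.

Suppose that $v_j{<}0$; the other case is symmetric. Put
\[
\Omega=\sup_{s\le t\le NT}(\xi_j(t)-\xi_j(s)).
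\]
After any given step, the walk rises by $n$ with probability $(\alpha_{r,j}/\beta_{r,j})^n$, so $\Omega{=}O_P(\ln N)$. Considering the last suppressed step at each of the two boundaries gives
\[
|R_j(t)-(R_j(0)+\xi_j(t))^+|\le\Omega.
\]
Hence $\wh R_j(t)=\wh\xi_j(t)\ind{t<t_j}{+}o_P(1)$ outside any neighborhood of $t_j$.

The martingale
\[
\wh{\mathcal M}(t)=\sqrt N\Big(\ov Y(t)-\ov Y(0)-\int_0^t(\beta_6-\delta_6\zeta)\diff u\Big)
\]
has predictable increasing process $\int_0^t(\beta_6{+}\delta_6\zeta)\diff u$. By Lemma~\ref{LemFine}, this converges in probability to $\int_0^t(\beta_6{+}\kappa y/f)\diff u$. The martingales $\wh{\mathcal M},\wh\xi_1,\ldots,\wh\xi_J$ have no common jumps, and their jumps have size $1/\sqrt N$. By the martingale central limit theorem~\cite[Theorem~7.1.4]{EK}, they converge jointly to independent continuous Gaussian martingales with the limiting increasing processes.

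We subtract Equation~\eqref{ODE} for $y^N$ from the equation of $\ov Y$, and use Lemma~\ref{LemFine} and the identity
\[
\frac{\ov Y}{\ov A-\ov Y}-\frac{y^N}{f^N}=\frac{a^N(\ov Y-y^N)-y^N(\ov A-a^N)}{(\ov A-\ov Y)f^N}.
\]
Since $\wh Y$ and $\wh R_j$ are $O_P(1)$, we obtain
\[
\wh Y(t)=\wh{\mathcal M}(t)-\int_0^t\frac{\kappa}{f^2}\Big(a\wh Y+y\sum_{j=1}^J\wh\xi_j\ind{u<t_j}\Big)\diff u+o_P(1).
\]
The solution of this linear equation is a continuous function of its inputs, so $\wh Y$ converges to $\wh y$. The other coordinates follow from $F{=}A{-}Y{+}D$, $S{=}Y{-}Z$, $M{=}C_m{-}G$ and the bound on $D$.
\end{proof}

\section{Convergence to Equilibrium}\label{SecCut}
We assume that~\eqref{Conv} holds, that no $v_j$ is zero, and that
\begin{equation}\label{SeqCond}
b_\infty>0\qquad\text{and}\qquad\|r^N(t)\|\le1\text{ for all $N$ and $t$}.
\end{equation}
Define
\[
\omega=\frac{\beta_6{+}\kappa}{f_\infty}=\frac{\delta_6(\rho_1{+}\rho_6)^2}{\rho_1b_\infty},\qquad\Sigma^2=\frac{\beta_6}{\omega}=\frac{\rho_1\rho_6}{(\rho_1{+}\rho_6)^2}b_\infty.
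\]
At the equilibrium point $(r^\infty,y_\infty)$ all $t_j$ are zero, and Equation~\eqref{SDE} becomes
\begin{equation}\label{OU}
\diff\wh y=-\omega\wh y\diff t+\sqrt{2\beta_6}\diff W_0.
\end{equation}
For $t{\ge}T_0$ we have $f'=(\beta_6{+}\kappa)(f_\infty{-}f)/f$. By differentiation, the quantity
\begin{equation}\label{Chi}
\chi=(f(t)-f_\infty)\exp\big(\omega t+f(t)/f_\infty-1\big)
\end{equation}
does not depend on $t{\ge}T_0$. If $r(0){=}r^\infty$, it can be evaluated at $t{=}0$.

\begin{lemma}\label{LemGauss}
For any sequence $s_N{\to}{+}\infty$, $\sqrt N(\ov Y(s_N){-}y^N(s_N))$ converges in distribution to the centered Gaussian law with variance $\Sigma^2$. The same holds for $(Y{-}Ny^N_\infty)/\sqrt N$ under $\pi_N$.
\end{lemma}
\begin{proof}
Fix $s{>}1$. By Theorem~\ref{ThLT}(a), at time $s_N{-}s$ the variables $\ov R{-}r^{\infty,N}$ and $\ov Y{-}y^N$ are $O_P(N^{-1/2})$, with tail bounds independent of $s$. In particular $(\ov R,\ov Y)$ converges in probability at this time to $(r^\infty,y_\infty)$.

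Let $\widetilde y$ be the function of Definition~\ref{DefPath} built from the state at time $s_N{-}s$. Its surplus differs from $b^N_\infty$ by $O_P(N^{-1/2})$ and, with probability tending to $1$, equals $b_\infty^N$ after time $1$. Lemma~\ref{LemComp}, applied on $[0,1]$ and then on $[1,s]$, gives
\[
\sqrt N\,|\widetilde y(s)-y^N(s_N)|\le e^{-\kappa(s-1)}O_P(1),
\]
with tail bounds independent of $s$.

Theorem~\ref{ThCLT} holds for every sequence of initial states converging to $(r^\infty,y_\infty)$. It therefore holds for random initial states which converge in probability to this point. By~\eqref{OU}, $\sqrt N(\ov Y(s_N){-}\widetilde y(s))$ is asymptotically centered Gaussian with variance $\Sigma^2(1{-}e^{-2\omega s})$. Letting $s$ go to infinity proves the first assertion. For the second, choose $s_N$ so large that the law of $X(Ns_N)$ is within $1/N$ of $\pi_N$ in total variation and $|y^N(s_N){-}y^N_\infty|{\le}1/N$.
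\end{proof}

\begin{lemma}[Coupling]\label{LemCoup}
Consider two sequences of initial states for which $R{-}Nr^{\infty,N}$ and $Y{-}Ny^N_\infty$ are $O(\sqrt N)$, and whose coordinates $Y$ differ by $o(\sqrt N)$. For every $\eps{>}0$, the total variation distance between the laws of the two processes at time $N\eps$ tends to $0$.
\end{lemma}
\begin{proof}
Construct the two processes $X$ and $X^\circ$ with the same Poisson processes for initiations and terminations, and with independent ones for the other transitions. With probability tending to $1$, the event $\mathcal E$ with $T{=}\eps$ holds for both, and $D$, $D^\circ$ are at most $3\ln N$ on $[1,N\eps]$. We argue on this event.

\emph{The coordinates $R$.} The queues $R_j$ and $R_j^\circ$ follow the same walk and remain ordered. They coincide as soon as the one farther from $Nr_j^{\infty,N}$ reaches this point. This takes a time $O_P(\sqrt N)$.

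\emph{The coordinate $Y$.} The two limiting paths stay near equilibrium, where Equation~\eqref{ODE} is Lipschitz. Their surpluses differ by $O(N^{-1/2})$ during a time $O(N^{-1/2})$. By Gronwall's inequality, their components $y^N$ differ by $o(N^{-1/2})$ on $[0,\eps]$.

The martingales $\wh{\mathcal M}$ of the two processes have no common jumps. The proof of Theorem~\ref{ThCLT} then shows that $(Y{-}Y^\circ)(N\cdot)/\sqrt N$ converges to the difference of two independent solutions of~\eqref{OU} starting from $0$. Almost surely, this difference takes both signs in every neighborhood of time $0$.

The jumps of $Y{-}Y^\circ$ are ${\pm}1$. For $\eps'{>}0$, let $\tau$ be its first zero after time $N\eps'$. It follows that $\liminf_N\P(\tau{\le}N\eps/2)$ tends to $1$ as $\eps'{\downarrow}0$. With probability tending to $1$, $R{=}R^\circ$ from time $N\eps'$ on.

\emph{The fast coordinates.} Suppose $\tau{\le}N\eps/2$. On $[\tau,\tau{+}N^{-1/2}]$ the total rate of creations, degradations, initiations and terminations is $O(\ln N)$. With probability tending to $1$, none of them occurs in this interval.

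The sum $D{+}D^\circ$ is dominated by an $M/M/\infty$ queue with input rate $2\Lambda N$ and service rate $\mu f_*N$, starting from at most $6\ln N$. The mean time for this queue to go down by one unit is at most its mean busy period, which is $K/N$. Hence $D{+}D^\circ$ vanishes before $\tau{+}N^{-1/2}$ with probability tending to $1$.

At that instant $Z{=}Z^\circ{=}0$, $M{=}M^\circ{=}C_m$, $S{=}S^\circ$, $R{=}R^\circ$ and $U{=}U^\circ$. The two states are equal, and we let the processes move together afterwards.
\end{proof}

\begin{theorem}[Cutoff]\label{ThCut}
Assume that no $v_j$ is zero and that Conditions~\eqref{Conv} and~\eqref{SeqCond} hold. For every $\theta{\in}\R$,
\[
\lim_{N\to+\infty}\Big\|\P\Big(X\Big(\frac{N\ln N}{2\omega^N}+\theta N\Big)\in\cdot\Big)-\pi_N\Big\|_{\rm TV}=\P\Big(|\mathcal G|\le\frac{|\chi|e^{-\omega\theta}}{2\Sigma}\Big),
\]
where $\mathcal G$ is a standard Gaussian variable and $\chi$ is given by~\eqref{Chi}.
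\end{theorem}
When $\chi{\ne}0$, the right-hand side decreases from $1$ to $0$ as $\theta$ runs through $\R$.
\begin{proof}
Put $s_N(\theta)=\ln N/(2\omega^N){+}\theta$. Evaluating~\eqref{Chi} at $T_0$ shows that $\chi^N{\to}\chi$. Evaluating it at $s_N(\theta)$ then gives
\[
\lim_{N\to+\infty}\sqrt N\big(y^N(s_N(\theta))-y^N_\infty\big)=-\chi e^{-\omega\theta}.
\]
Let $V=(Y{-}Ny_\infty^N)/\sqrt N$. By Lemma~\ref{LemGauss}, the law of $V$ at time $Ns_N(\theta)$ converges to the Gaussian law with mean ${-}\chi e^{-\omega\theta}$ and variance $\Sigma^2$. Under $\pi_N$ it converges to the centered Gaussian law with the same variance.

The total variation distance between these two laws is the right-hand side in the statement, which we denote by $p(\theta)$. It is attained on a half-line, so the lower limit of the left-hand side is at least $p(\theta)$.

For the upper limit, fix $\eps{>}0$. Let $(\xi,\xi^\circ)$ be a maximal coupling of the two Gaussian laws associated with $\theta{-}\eps$, so that $\P(\xi{\ne}\xi^\circ){=}p(\theta{-}\eps)$. By the quantile transformation, we can couple $X(Ns_N(\theta{-}\eps))$ with a state of law $\pi_N$ in such a way that their values of $V$ converge almost surely to $(\xi,\xi^\circ)$.

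On $\{\xi{=}\xi^\circ\}$ the two coordinates $Y$ differ by $o(\sqrt N)$. By Theorem~\ref{ThLT}, $R{-}Nr^{\infty,N}$ is $O_P(\sqrt N)$ for both states. Lemma~\ref{LemCoup} holds for arbitrary sequences of states, so with the Markov property it bounds the upper limit by $p(\theta{-}\eps)$. We let $\eps$ go to $0$.
\end{proof}

\appendix
\section{The Initial Layer}
We prove Lemma~\ref{LemLayer}. By Proposition~\ref{PropEx}, it is enough to show that $w_+{-}w_-{\le}K\ell$. We may assume that $B{\le}2$. Let $\sigma$ be the time defined after~\eqref{Layer}, for $w_+$.

If $w_0{\le}B(0){-}\ell$, which is the case when $w_0{\le}b(0){+}\ell$, then $\sigma{=}0$. Both barriers are solutions for $B$, and their initial values differ by at most $(1{+}q_*)\ell$. Lemma~\ref{LemComp} gives the result on $\R_+$.

Otherwise $w_-(0){=}b(0)$. Put $p{=}B(\sigma)\in[2\ell,2]$. Since $w_+(\sigma)=p{-}\ell\ge p/2$, Relation~\eqref{Layer} gives
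\begin{equation}\label{Sigma}
\sigma\le K\ell\ln(4/p).
\end{equation}
The function $w_+(\sigma{+}\cdot)$ is a solution for $B(\sigma{+}\cdot)$, and $B(\sigma{+}\cdot)\le B{+}L\sigma$. Its initial value is at most $w_-(0){+}d$, where $d=(2{+}q_*)\ell{+}L\sigma$. By Lemma~\ref{LemComp},
\[
w_+(t)\le w_-(t{-}\sigma)+d,\qquad t\ge\sigma.
\]
By Lemma~\ref{LemRatio}, $w_-'(u)\ge{-}K(1{+}\sqrt{B(0)/u})$. Therefore
\begin{equation}\label{Shift}
w_+(t)-w_-(t)\le K\ell\ln(4/p)\Big(1+\sqrt{B(0)/t}\Big),\qquad t\ge2\sigma.
\end{equation}

It remains to remove the logarithm. Since $p{\ge}2\ell$, Relation~\eqref{Sigma} shows that $L\sigma{\le}\eps/4$ when $\ell$ is small; recall that $L{\ge}1$. Put $\tau=B(0){+}2\sigma$.

If $\tau{>}\eps$, then $B(0){\ge}\eps/2$ and $p\ge B(0){-}L\sigma\ge\eps/4$. In this case~\eqref{Shift} is the desired bound.

If $\tau{\le}\eps$, we use~\eqref{Shift} at time $\tau$ only. For $u{\ge}\tau$ we have $B(u){\le}(1{+}L)u$. With $\gamma=\kappa/(1{+}L)$, Lemma~\ref{LemComp} gives
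\[
w_+(t)-w_-(t)\le K\ell\ln(4/p)\,(\tau/\eps)^\gamma,\qquad t\ge\eps.
\]
By~\eqref{Sigma} and $\ell{\le}p$, we have $\tau\le p{+}(L{+}2)\sigma\le Kp\ln(4/p)\le K\sqrt p$. The function $p^{\gamma/2}\ln(4/p)$ is bounded on $(0,2]$, which completes the proof.\qed

\end{document}
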